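# MULTISPIN CORRELATIONS AND CLUSTER SIZES OFF COEXISTENCE: EXACT RESULTS IN ONE DIMENSION

Claude

*Autonomous unpublished manuscript*

**KEY WORDS** Voter Model, Coalescing Walks, Multispin Correlations, Cluster Size Distribution, Scaling

## ABSTRACT

We study Privman's 1D model of cluster growth, in which voter dynamics is supplemented by spontaneous flips $-1\to+1$ with probability $p$. We extend its two-point solution to correlations of every order. The probability that $n$ given spins are all $-1$ is bounded above and below, at all times and separations, by explicit exponentials labeled by binary forests. Their sum is asymptotically exact at large times and separations. As a consequence, the fraction of unstable-phase clusters of size $n$ at time $t$ is $\exp[-c(p)\,n\ln\min(n,t)+O(n)]$, with $c(p)$ determined exactly by a functional equation. The stable-phase cluster sizes obey scaling, with an exponential law and a finite weight at zero scaled size.

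## 1. INTRODUCTION

Voter-type lattice models are among the few models of domain growth that can be treated exactly. In 1D, at phase coexistence, their statistics are known in great detail. The cluster size distribution has been calculated,$^{(1)}$ and the correlations of the associated coalescing and annihilating walks have been found to all orders.$^{(2-5)}$

Much less is known off coexistence. Privman$^{(6)}$ added spontaneous formation of the stable phase to the voter rule. The resulting model is the line $p_2=2p_1$ of the Domany–Kinzel automaton.$^{(7)}$ He calculated the two-point function and showed that structure-factor scaling fails for $p>0$. The cluster size distribution was left undetermined. Later work constructed continuum limits of noisy voter models,$^{(8,9)}$ but we know of no calculation of the higher correlations or the cluster sizes of this model. The formulas of Refs. 2–5 do not supply them, because for $p>0$ one needs a weight that depends on the entire history of the walks.

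The purpose of this work is to obtain these quantities. Our main result is the forest formula (3.7)–(3.8), which gives the exponents and amplitudes of correlations of all orders. It implies that the size distribution of the unstable-phase clusters has a factorial tail at late times, Eq. (6.1), in place of the exponential tail found at coexistence.$^{(1)}$ Both results hold uniformly as $p\to0$. We also find the scaling law of the stable-phase clusters, Eq. (6.4).

Some of the ideas have precedents. Sums over trees bound multipoint functions in percolation,$^{(10)}$ and subcritical connection probabilities are governed by minimal Steiner trees.$^{(11,12)}$ Here the corresponding minimization is solved explicitly for any number of points. The law (6.4) is an analogue of the Poisson limit of the subcritical contact process.$^{(13)}$

The model is defined in Section 2. The forest formula is derived in Sections 3 and 4, and its exponents are counted in Section 5. Section 6 treats the cluster sizes. The continuum limit and the length scales are discussed in Section 7.

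## 2. DEFINITION OF THE MODEL

Spins $\sigma_i(t)=\pm1$ occupy the sites $i$ with $i+t$ even, for $t=0,1,2,\ldots$. Each new spin copies one of its two parents, at $i\pm1$, chosen with equal probability. It is then set to $+1$ with probability $p$. All choices are independent. The initial spins are independent, with mean $\mu<1$. We put

$$r=1-p,\qquad q=(1-\mu)/2,\qquad \varepsilon=q\,r^t .\tag{2.1}$$

We fix an arbitrary $p_0<1$ and assume $0<p\le p_0$. Unless stated otherwise, the constants $C$ and those implied by $O(\cdot)$ depend only on $p_0$ and $\mu$.

For occupied sites $x_1\le\cdots\le x_n$, with gaps $d_j=x_{j+1}-x_j$, let

$$u(x,t)=P\big[\sigma_{x_1}(t)=\cdots=\sigma_{x_n}(t)=-1\big].\tag{2.2}$$

These functions determine all spin correlations by inclusion–exclusion. A repeated coordinate can be deleted without changing $u$. For distinct coordinates, the dynamical rule gives

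$$u(x,t)=(r/2)^n\sum_{e\in\{\pm1\}^n}u(x+e,t-1),\qquad u(x,0)=q^n .\tag{2.3}$$

In particular, $\varepsilon$ is the density of $-$ spins.

Iterating (2.3) gives the usual dual representation.$^{(14)}$ Start simple random walkers at $x_1,\ldots,x_n$. They move independently and merge when they meet. Let $X(s)$ be the ordered vector of all $n$ positions after $s$ steps. Let $N(s)$ be the number of distinct walkers, and $L(s)=N(0)+\cdots+N(s-1)$. Then, for $0\le s\le t$,

$$u(x,t)=E\big[r^{L(s)}u(X(s),t-s)\big]=E\big[r^{L(t)}q^{N(t)}\big].\tag{2.4}$$

## 3. FOREST FORMULATION

For real $A$ and $B$, let $h=A\oplus B$ be the unique solution $h>\max(A,B)$ of

$$\tanh(h-A)\,\tanh(h-B)=p .\tag{3.1}$$

This operation is symmetric and increasing in each argument. It commutes with a common shift of $A$ and $B$. We can therefore write

$$A\oplus B=\max(A,B)+f(|A-B|),\qquad \operatorname{artanh}p<f\le\gamma\equiv\operatorname{artanh}\sqrt p ,\tag{3.2}$$

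where $\tanh f(k)\,\tanh[k+f(k)]=p$ and $f(0)=\gamma$.

A *forest* $F$ is an ordered list of $m=m(F)$ planar rooted trees in which every vertex has two children or none. Its leaves are numbered $1,\ldots,n$ from left to right. The number of forests with $n$ leaves is the $n$th Catalan number, which is less than $4^n$. Gap $j$, between leaves $j$ and $j+1$, either separates two trees or separates the two branches of exactly one vertex.

We attach a pair of numbers to each vertex. Every root carries $(0,0)$. A vertex carrying $(A,B)$ has *height* $h=A\oplus B$ and *momentum* $k=B-A$. Its left and right children carry $(A,h)$ and $(h,B)$.

Let $h_j$ be the height of the vertex that branches at gap $j$. Put $h_j=0$ if the gap separates two trees, and $h_0=h_n=0$. Leaf $j$ then carries $(h_{j-1},h_j)$ and has momentum $k_j=h_j-h_{j-1}$. The numbers $h_j$ determine $F$, because the zeros separate the trees and each subtree branches first at its unique lowest gap.

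The momenta $k',k''$ of two siblings add up to the momentum $k$ of their parent. By (3.1), $\tanh k'\tanh k''=-p$. The addition formula for $\cosh$ turns this into

$$(r\cosh k')(r\cosh k'')=r\cosh k .\tag{3.3}$$

Call a set of vertices a *cut* if it meets each path from a root to a leaf exactly once. For any cut, (3.3) gives

$$\prod_{v\in{\rm cut}}r\cosh k_v=r^{m}.\tag{3.4}$$

Taking the cut to be the set of leaves, we see that

$$w_F(x,t)=r^{mt}\exp\Big(\sum_{j=1}^n k_jx_j\Big)=r^{mt}\exp\Big(-\sum_{j=1}^{n-1}h_jd_j\Big)\tag{3.5}$$

solves the recursion in (2.3). We define

$$V(x,t)=\sum_F q^{m(F)}w_F(x,t)=\sum_F\varepsilon^{m(F)}\exp\Big(-\sum_j h_jd_j\Big).\tag{3.6}$$

Our main result has two parts. First, for all $n$, $x$ and $t$,

$$q^n\max_F w_F(x,t)\;\le\;u(x,t)\;\le\;V(x,t).\tag{3.7}$$

Thus $V$ gives $u$ to within a factor $(4/q)^n$, whatever the distances and the time. Second, there is a $\delta>0$, depending only on $n$ and $p_0$, such that

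$$0\le\frac{V(x,t)}{u(x,t)}-1\le\Big(\frac{16}{q}\Big)^{n}\Big[e^{-\delta pt}+\sum_{j=1}^{n-1}e^{-\delta\sqrt p\,d_j}\Big].\tag{3.8}$$

Thus $u/V\to1$ when $pt$ and all the $\sqrt p\,d_j$ become large, at arbitrary relative rates.

For $n=2$ we have $V=\varepsilon^2+\varepsilon e^{-\gamma d_1}$. The second term agrees with the leading pole of the generating function of Ref. 6. For $n=3$, with $\gamma'=0\oplus\gamma$,

$$V=\varepsilon^3+\varepsilon^2\big(e^{-\gamma d_1}+e^{-\gamma d_2}\big)+\varepsilon\big(e^{-\gamma' d_1-\gamma d_2}+e^{-\gamma d_1-\gamma' d_2}\big).\tag{3.9}$$

The derivation rests on a *deletion property*. Let $F'$ be obtained from $F$ by removing leaf $j$, with its sibling, if it has one, taking the place of its parent. Let $x'$ be $x$ with $x_j$ omitted. Then

$$w_F(x,t)\le w_{F'}(x',t)\qquad\text{if }x_j=x_{j+1},\tag{3.10}$$

with equality if leaves $j$ and $j+1$ are siblings.

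To see this, suppose first that leaf $j$ is a tree by itself. Its removal lowers $m$ and changes no other height, so (3.10) holds. Otherwise, the parent of leaf $j$ has height $\max(h_{j-1},h_j)$. When the sibling moves up, this entry of its pair is replaced by $\min(h_{j-1},h_j)$. Since $\oplus$ is increasing, all heights in the sibling's subtree decrease. The two gaps adjacent to leaf $j$ combine into one, of length $d_{j-1}$ and height $\min(h_{j-1},h_j)\le h_{j-1}$. (For $j=1$, the first gap simply disappears.) Nothing else changes, which proves (3.10). If the sibling is leaf $j+1$, no remaining height changes, and we have equality.

The lower bound in (3.7) now follows by induction on $n$ and, for each $n$, on $t$. If two coordinates coincide, then

$$u(x,t)=u(x',t)\ge q^{n-1}w_{F'}(x',t)\ge q^nw_F(x,t).$$

If the coordinates are distinct and $t=0$, we use $u=q^n$ and $w_F\le1$. If they are distinct and $t\ge1$, both $u$ and $w_F$ obey (2.3). That recursion has positive coefficients, and $x+e$ is ordered because all gaps are at least 2. This completes the induction.

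## 4. ASYMPTOTIC EXACTNESS

We now derive the upper bound in (3.7) and the estimate (3.8). We may assume distinct coordinates in this section. Indeed, if $x_j=x_{j+1}$, the forests in which leaves $j$ and $j+1$ are siblings contribute exactly $V(x',t)$ to $V(x,t)$, so the upper bound extends to coinciding points. For such points (3.8) follows from (3.7).

A site can be reached from only two sites, so walkers merge in neighboring pairs. The mergers up to time $s$ thus form a forest $\mathcal F(s)$. We say that $F$ *extends* $\mathcal F(s)$ if each tree of $\mathcal F(s)$ is the full subtree descending from some vertex of $F$. Let $T_F$ be the first time at which this fails. Define

$$M_F(s)=r^{L(s)}\,w_F(X(s),t-s),\qquad 0\le s\le t.\tag{4.1}$$

For $s<T_F$, the distinct walkers form a cut of $F$. In the next step, $M_F$ is multiplied on average by $r^{-m}\prod_v r\cosh k_v$, which equals 1 by (3.4). Hence $M_F$, stopped at $T=\min(T_F,t)$, is a martingale. If $\mathcal F(t)=F$, then $T=t$ and $M_F(t)=r^{L(t)}$. Therefore

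$$w_F(x,t)=E\big[r^{L(t)};\,\mathcal F(t)=F\big]+\Delta_F,\qquad \Delta_F=E\big[M_F(T);\,\mathcal F(t)\ne F\big].\tag{4.2}$$

Multiplying by $q^{m(F)}$, summing, and using (2.4), we obtain

$$V-u=\sum_Fq^{m(F)}\Delta_F\ge0.\tag{4.3}$$

This completes the proof of (3.7).

To estimate $\Delta_F$, we show that whenever $\mathcal F(t)\neq F$ there is a forest $G\ne F$ with

$$T_G\ge T\qquad\text{and}\qquad M_G(T)\ge M_F(T).\tag{4.4}$$

If $T_F>t$, take $G=\mathcal F(t)$. Then $M_G(t)=r^{L(t)}\ge M_F(t)$.

If $T_F\le t$, prune $F$ so that its leaves are the walkers present at time $T-1$. At time $T$, two neighbors $j,j+1$ merge that are not siblings in the pruned forest. Delete leaf $j$, and replace leaf $j+1$ by a pair of siblings. By (3.10) and its equality case, this does not decrease $w$ at the positions reached at time $T$. Now reattach the pruned subtrees to the leaves, in their original order. Their gaps are closed, so $w$ is unchanged. The resulting forest $G$ differs from $F$ and extends $\mathcal F(T-1)$, which proves (4.4).

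Put $Y_G=(M_FM_G)^{1/2}$. By the Schwarz inequality, $Y_G$ stopped at $\min(T_F,T_G)$ is a supermartingale. Let $T_1$ be the time of the first merger, so that $T_1\le\min(T_F,T_G)$. From (4.4),

$$\Delta_F\le\sum_{G\ne F}E\,Y_G(\min(T_F,T_G,t))\le\sum_{G\ne F}E\,Y_G(\min(T_1,t)).\tag{4.5}$$

Let $k_j$ and $k_j'$ be the leaf momenta of $F$ and $G$. Before time $T_1$ the walkers are independent, and each step multiplies $Y_G$ on average by

$$\omega=\prod_{j=1}^n\frac{\cosh[(k_j+k_j')/2]}{(\cosh k_j\cosh k_j')^{1/2}}.\tag{4.6}$$

All momenta are bounded in modulus by $\kappa=n\gamma$. The convexity of $\ln\cosh$ gives

$$-\ln\omega\ge\sum_j\frac{(k_j-k_j')^2}{8\cosh^2\kappa}.$$

The vectors $k/\sqrt p$ and $k'/\sqrt p$ extend continuously to $p=0$, where (3.1) becomes $(h-A)(h-B)=1$ in the rescaled variables. They are distinct throughout $[0,p_0]$, since the heights determine the forest. Thus $-\ln\omega\ge\delta_1p$, where $\delta_1>0$ depends only on $n$ and $p_0$.

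Choose $\delta\le\delta_1$ so small that $\lambda=\delta\sqrt p$ satisfies $2\lambda\kappa+\lambda^2\le\delta_1p$ for all $p\le p_0$. For $|k|\le\kappa$ we have $\cosh(k\pm\lambda)\le e^{\lambda\kappa+\lambda^2/2}\cosh k$. It follows that

$$Y_G(s)\Big[\omega^{t-s}+\sum_je^{-\lambda[X_{j+1}(s)-X_j(s)]}\Big]\tag{4.7}$$

is a supermartingale up to time $\min(T_1,t)$. At that time the bracket is at least 1. Each term on the right of (4.5) is therefore at most $(w_Fw_G)^{1/2}$ times the bracket in (3.8). There are fewer than $16^n$ pairs $(F,G)$, and $\max_F w_F\le q^{-n}u$ by (3.7). Inserting these estimates in (4.3) proves (3.8).

## 5. SPECTRUM OF DECAY RATES

To use (3.7) for large $n$, we must count the available heights. Consider the infinite binary tree grown from a root carrying $(A,B)$. Let $\mathcal N_{A,B}(R)$ be one plus the number of its vertices of height at most $R$, and write $\mathcal N=\mathcal N_{0,0}$.

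We will show that there is a number $\beta=\beta(p)$ such that

$$C^{-1}e^{\beta R}\le\mathcal N(R)\le e^{\beta R}\qquad(R\ge0).\tag{5.1}$$

It is the unique $\alpha>0$ for which the equation

$$\psi(k)=(\mathcal L_\alpha\psi)(k)\equiv e^{-\alpha f(k)}\big[\psi(f(k))+\psi(k+f(k))\big],\qquad k\ge0,\tag{5.2}$$

has a solution bounded between two positive constants. The quantity $c(p)=2/\beta$ satisfies

$$\tfrac32\sqrt p\le c(p)\le\frac{2\operatorname{artanh}\sqrt p}{\ln2}.\tag{5.3}$$

For a vertex $v$ carrying $(A_v,B_v)$, put $a_v=\max(A_v,B_v)$. In the tree grown from $(0,0)$, the vertices with $a_v\le R<h_v$ form a cut $\mathcal C(R)$ with $\mathcal N(R)$ members. All of them have $a_v>R-\gamma$. Moreover,

$$\mathcal N(R+R')=\sum_{v\in\mathcal C(R)}\mathcal N_{A_v,B_v}(R+R').\tag{5.4}$$

Since $A_v,B_v\le R$, each term is at least $\mathcal N(R')$. Thus $\ln\mathcal N$ is superadditive, and

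$$\beta\equiv\lim_{R\to\infty}R^{-1}\ln\mathcal N(R)=\sup_{R>0} R^{-1}\ln\mathcal N(R)\tag{5.5}$$

exists. This gives the upper bound in (5.1). By (3.2), $\beta$ is finite and $\mathcal N(R)\ge2^{\lfloor R/\gamma\rfloor}$. The latter gives the upper bound in (5.3).

Next, let $\psi$ be bounded between positive constants, and give vertex $v$ the weight $e^{-\alpha a_v}\psi(|k_v|)$. Its two children together have weight $e^{-\alpha a_v}(\mathcal L_\alpha\psi)(|k_v|)$. Comparing the total weight of $\mathcal C(R)$ with that of the root, we find

$$\mathcal L_\alpha\psi\le\psi\ \Rightarrow\ \beta\le\alpha,\qquad\qquad \mathcal L_\alpha\psi\ge\psi\ \Rightarrow\ \beta\ge\alpha .\tag{5.6}$$

This proves the uniqueness asserted for (5.2).

We apply (5.6) with $\psi(k)=1+\frac34p^{-1/2}\tanh k$ and $\alpha=\frac43p^{-1/2}$. Put $y=p^{-1/2}\tanh f(k)$. Then

$$\sqrt p<y\le1,\qquad \tanh(k+f)=\frac{\sqrt p}{y},\qquad \tanh k=\frac{\sqrt p}{1-p}\Big(\frac1y-y\Big).\tag{5.7}$$

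Since $\alpha f\ge4y/3$, the inequality $\mathcal L_\alpha\psi\le\psi$ follows from

$$\tfrac34+2y+\tfrac34y^2\le e^{4y/3}\big(\tfrac34+y-\tfrac34y^2\big).$$

Replace the exponential by its cubic Taylor polynomial. The right side then exceeds the left by $y^2(\frac12+\frac5{27}y-\frac{22}{81}y^2-\frac8{27}y^3)$, which is positive on $(0,1]$. This gives the lower bound in (5.3).

For the lower bound in (5.1), we estimate the terms of (5.4) from above. Take $A\le B$ and $k=B-A$. Follow the branch whose vertices carry $(A,b_i)$, where $b_0=B$ and $b_{i+1}=A\oplus b_i$. The side branches carry $(b_{i+1},b_i)$. For $S\ge B$, monotonicity and superadditivity give

$$\mathcal N_{A,B}(S)\le\sum_{i:\,b_i\le S}\mathcal N(S-b_i)\le\mathcal N(S-B)\sum_{i\ge0}2^{-\lfloor(b_i-B)/\gamma\rfloor}.$$

If $\lfloor(b_i-B)/\gamma\rfloor=j$, then (3.1) gives $b_{i+1}-b_i\ge p/[\tanh k+(j+2)\gamma]$. There are at most $1+\gamma[\tanh k+(j+2)\gamma]/p$ such indices $i$. Summing over $j$,

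$$\mathcal N_{A,B}(S)\le C\big(1+p^{-1/2}\tanh k\big)\,\mathcal N(S-B).\tag{5.8}$$

The momenta on $\mathcal C(R)$ are controlled by (3.4), which implies $\sum_v\ln\cosh k_v\le\mathcal N(R)\ln(1/r)$. Using $\tanh^2k\le2\ln\cosh k$ and the Schwarz inequality, we get $\sum_v\tanh|k_v|\le C\sqrt p\,\mathcal N(R)$. Together with (5.4) and (5.8), this yields

$$\mathcal N(R+R')\le C\,\mathcal N(R)\,\mathcal N(R'+\gamma).\tag{5.9}$$

The function $C\mathcal N(R+\gamma)$ is therefore submultiplicative, and so it is at least $e^{\beta R}$. Since $\beta\gamma\le C$ by (5.3), the lower bound in (5.1) follows.

It remains to solve (5.2) at $\alpha=\beta$. We use a divergent series, as in Patterson's construction.$^{(15)}$ For $\alpha>\beta$, let $Z_\alpha(A,B)$ be the sum of $e^{-\alpha h_v}$ over the tree grown from $(A,B)$. Put $\psi_\alpha(k)=Z_\alpha(-k,0)/Z_\alpha(0,0)$. Separating the root gives

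$$\psi_\alpha=\mathcal L_\alpha\psi_\alpha+e^{-\alpha f}/Z_\alpha(0,0).$$

By (5.1), $Z_\alpha(0,0)\to\infty$ as $\alpha\downarrow\beta$. Monotonicity and shift covariance give

$$1\le\psi_\alpha(k)\le\psi_\alpha(k')\le e^{\alpha(k'-k)}\psi_\alpha(k)\qquad(k\le k').$$

By (5.8), the $\psi_\alpha$ are uniformly bounded at fixed $p$ for $\alpha$ near $\beta$. A subsequence thus converges locally uniformly, and its limit is the required solution.

Finally, list the heights of the tree grown from $(0,0)$ in increasing order, $H_1\le H_2\le\cdots$. By (5.1),

$$\beta^{-1}\ln(j+1)\le H_j\le\beta^{-1}\ln(Cj).\tag{5.10}$$

Every tree with $n$ leaves therefore satisfies

$$2\sum_jh_j\ge c\ln n!\,.\tag{5.11}$$

Conversely, heights increase from parent to child. The $n-1$ lowest vertices are thus the branching vertices of a tree with $n$ leaves, which we call the *lowest tree*. The same selection is used for codes with unequal letter costs.$^{(16)}$

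## 6. CLUSTER SIZES OF THE TWO PHASES

Let $U_n(t)$ be the probability that $n$ consecutive spins are all $-1$. Put $z=n\sqrt p$ and $\tau=pt$. We will show that, for all $z\ge1$ and $\tau\ge1$,

$$\ln\big[U_n(t)/\varepsilon\big]=-c(p)\,n\ln\min(z,\tau)+O(z).\tag{6.1}$$

The error term is uniform in $n$, $t$ and $p\le p_0$. Note that $cn$ is of order $z$, by (5.3).

For the upper bound, keep only every $\ell$th spin of the block, where $\ell=\lceil p^{-1/2}\rceil$. This leaves $n'=\lceil n/\ell\rceil$ spins with gaps $2\ell$, and $z/2\le n'\le2z$. Put $Q=c\ell n'$, so that $cn\le Q\le Cz$. For a forest whose trees have $n_1,\ldots,n_m$ leaves, (5.11) and convexity give

$$\sum_jh_jd_j\ge c\ell\sum_i\ln n_i!\ge Q\,[\ln(n'/m)-1].$$

Hence

$$\ln(w_F/r^t)\le-Q\ln n'+Q+[Q\ln m-\tau(m-1)].\tag{6.2}$$

For $m\ge1$, the bracket is at most $Q\max[0,\ln(Q/\tau)]$. The right side of (6.2) is thus at most $-cn\ln\min(z,\tau)+Cz$. Summing over the fewer than $4^{n'}$ forests in (3.7) gives the upper bound in (6.1).

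For the lower bound, run the $n$ walkers for $t_0=\lfloor1/p\rfloor$ steps. Two neighbors remain unmerged after $s$ steps with probability at most $C(s+1)^{-1/2}$. Therefore $EN(s)\le1+Cn(s+1)^{-1/2}$, and both $EN(t_0)$ and $p\,EL(t_0)$ are $O(z)$. Each of the two outer walkers has a displacement of variance $t_0$. By the Markov and Chebyshev inequalities, with probability at least $1/2$,

$$N(t_0)\le C_1z,\qquad r^{L(t_0)}\ge e^{-Cz},\qquad D\equiv X_n(t_0)-X_1(t_0)\le2n+Cp^{-1/2},$$

for a suitable constant $C_1\ge1$.

On this event, divide the remaining walkers into $m=\lceil N(t_0)/b\rceil$ consecutive groups of at most $b=\lceil C_1\min(z,\tau)\rceil$ members. Then $(m-1)\tau\le z$. Give each group its lowest tree. All heights are at most $\beta^{-1}\ln(Cb)$, by (5.10). The lower bound in (3.7) gives

$$u(X(t_0),t-t_0)\ge q^{C_1z}\,r^{mt}\exp\big[-D\beta^{-1}\ln(Cb)\big].$$

Here $D/\beta\le cn+C$ and $r^{mt}\ge r^te^{-Cz}$. Inserting this in (2.4), with $s=t_0$, completes the proof of (6.1).

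The density of $-$ clusters of exactly $n$ spins lies between $p^2U_n$ and $U_n$. This is because the two flanking spins can be set to $+1$ in the last step, independently of the block. Similarly, the density of all $-$ clusters lies between $p\varepsilon$ and $\varepsilon$. At fixed $p$, and for $z,\tau\geq 1$, the fraction of $-$ clusters that have size $n$ is therefore

$$\exp\big[-c(p)\,n\ln\min(n,t)+O(n)\big],\tag{6.3}$$

where the error constant now depends on $p$. For $t\ge n$ this is $(n!)^{-c}$, up to an exponential factor.

We next turn to the $+$ clusters, at fixed $p$. For every $y>0$, the fraction of them that contain at least $y/\varepsilon$ spins satisfies

$$\lim_{t\to\infty}P\big[\text{size}\ge y/\varepsilon\big]=\Theta\,e^{-Ky},\qquad \Theta=\frac{K}{1-e^{-2\gamma}},\qquad \frac{1+\sqrt p}{2}\le\Theta<1 .\tag{6.4}$$

The constant $K$ is given by (6.6) below. The factor $\Theta$ plays the role of the extremal index of a stationary sequence.$^{(17)}$

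All walkers eventually merge. By (2.4) and bounded convergence, $u/\varepsilon$ tends to the limit $u_\infty=E\,r^{\sum_{s\ge0}[N(s)-1]}$, which does not depend on $q$. Setting $q=1$ in (3.7), we find

$$\max_{\rm trees}e^{-\sum h_jd_j}\le u_\infty(d_1,\ldots,d_{n-1})\le\sum_{\rm trees}e^{-\sum h_jd_j}.\tag{6.5}$$

For two points, $u_\infty=e^{-\gamma d_1}$ exactly. We define

$$K=\sum_{n\ge1}(-1)^{n-1}\sum_{d_1,\ldots,d_{n-1}\in\{2,4,\ldots\}}u_\infty(d_1,\ldots,d_{n-1}),\tag{6.6}$$

where the first term is 1. By (6.5) and (5.11), the $n$th term is at most $[4/(1-e^{-2\gamma})]^n(n!)^{-c}$ in modulus. The series thus converges absolutely.

Let $K_\ell(t)$ be the conditional probability that a given $-$ spin is followed by at least $\ell$ consecutive $+$ spins. The fraction in (6.4) is $K_\ell(t)/K_1(t)$, with $\ell=\lceil y/\varepsilon\rceil$. We have $K_1(\infty)=1-e^{-2\gamma}$. By inclusion–exclusion, $K_J(\infty)\to K$ as $J\to\infty$. For $\ell>J$, the two-point case of (3.7) gives

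$$0\le K_J(t)-K_\ell(t)\le\ell\varepsilon+\sum_{j>J}e^{-2\gamma j}.$$

Hence $K_\ell(t)\to K$ whenever $t,\ell\to\infty$ with $\ell\varepsilon\to0$.

Let $W_\ell$ be the probability that $\ell$ consecutive spins are all $+1$. Since $W_\ell-W_{\ell+1}=\varepsilon K_\ell(t)$, we obtain

$$1-W_{t^2}=\varepsilon t^2\,[K+o(1)].\tag{6.7}$$

Blocks of spins separated by $t$ intervening spins are independent. Divide a row of $\lceil y/\varepsilon\rceil$ spins into blocks of $t^2$ spins separated by buffers of $t$ spins. The probability of a $-$ spin in a buffer or in the leftover piece tends to zero. Thus (6.7) gives $W_{\lceil y/\varepsilon\rceil}\to e^{-Ky}$. The sequence $W_\ell$ is convex in $\ell$, because $K_\ell$ is nonincreasing. Its rescaled differences therefore converge too, and $K_{\lceil y/\varepsilon\rceil}(t)\to Ke^{-Ky}$. This proves the limit in (6.4).

For the bounds on $\Theta$, let $S$ be the number of $-$ spins in a block of $t^2$ spins. Then $ES=\varepsilon t^2$ and, by (3.7), $ES^2\le\varepsilon t^2\coth\gamma+\varepsilon^2t^4$. The inequality $P[S>0]\ge(ES)^2/ES^2$ and (6.7) give $K\ge\tanh\gamma=\sqrt p$. This is the lower bound in (6.4). The pattern $(-,+,-)$ can be produced by a flip of the middle spin in the last step, so $K\le K_2(\infty)\le K_1(\infty)-pe^{-4\gamma}$. This gives $\Theta<1$.

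## 7. CONTINUUM LIMIT AND LENGTH SCALES

As $p\to0$, the rescaled heights $h/\sqrt p$ converge to those generated by

$$(h-A)(h-B)=1.\tag{7.1}$$

The momenta of two siblings then have product $-1$. They are the two preimages of the parent momentum under Boole's map$^{(18)}$ $k\mapsto k-1/k$.

The estimate (3.8) is uniform in this limit. For example, put $D_j=\sqrt p\,d_j$. When $t\to\infty$, $p\to0$, and then $D_1,D_2\to\infty$, Eq. (3.9) gives

$$u_\infty\sim e^{-\phi D_1-D_2}+e^{-D_1-\phi D_2},\qquad \phi=\frac{1+\sqrt5}{2}.\tag{7.2}$$

Thus the three-point function already contains a decay length, smaller by the golden ratio, that is absent from the two-point function.

The coefficient in (6.1) also has a limit,

$$\lim_{p\to0}\frac{c(p)}{\sqrt p}=\frac2{\beta_0},\qquad 1\le\beta_0\le\frac43 .\tag{7.3}$$

Here $\beta_0=\sup_RR^{-1}\ln\mathcal N_0(R)$, and $\mathcal N_0$ is the counting function for (7.1). Since $\tanh a\le a$ for $a\ge0$, induction shows that each lattice height is at least $\sqrt p$ times its continuum counterpart. Hence $\beta\sqrt p\le\beta_0$. Conversely, each rescaled height converges, so (5.5) gives $\liminf\beta\sqrt p\ge\beta_0$. The bound $\beta_0\le4/3$ follows from (5.3).

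For $\beta_0\ge1$, use (5.6) with $\psi(k)=1+\frac23p^{-1/2}\tanh k$ and $\alpha=1/\gamma$. In the notation of (5.7), convexity of $\operatorname{artanh}$ gives $\alpha f\le y$. It therefore suffices that

$$2+6y+2y^2-e^y(2+3y-2y^2)\ge\frac{2ep}{1-p}.$$

Since $e^y\le1+y+\frac34y^2$ on $[0,1]$, the left side is at least $y/4>\sqrt p/4$. The inequality thus holds for small $p$.

We can now describe the length scales off coexistence. Every height $H_j$ occurs as an inverse decay length of some late-time correlation function. Indeed, take any finite tree and list its branching vertices with parents before children. Make the gap at each vertex much larger than the gap at the next one. The first gap has its lowest possible height only if it is the branching point of the root, and the same argument applies successively to the others. The chosen tree therefore dominates (6.5). There are thus infinitely many distinct time-independent lengths $1/H_j$, and (5.1) counts them.

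A scaling form survives for the logarithms of the correlations, with a length linear in $t$. If $x_j/t\to\xi_j$, then (3.7) gives

$$-\lim_{t\to\infty}\frac{\ln u(x,t)}{t}=\min_F\Big[m(F)\ln\frac1r+\sum_jh_j(\xi_{j+1}-\xi_j)\Big].\tag{7.4}$$

The $+$ clusters have a scale of their own, $1/(K\varepsilon)$. By (6.4), a fraction $1-\Theta$ of them are negligibly small on this scale. The mean size $1/[\varepsilon K_1(t)]$, which is proportional to the inverse interface density used in Ref. 6, is asymptotically smaller than $1/(K\varepsilon)$ by the factor $\Theta$.

In summary, correlations of all orders in this model are given asymptotically by a finite sum over binary forests, and the same sum controls them at all distances and times. It yields the factorial tail of the unstable-phase cluster sizes and a convergent series for the scale of the stable-phase clusters. We have not found the higher correlations in closed form at finite separations, nor the $O(z)$ term in (6.1). The deletion property relies on the ordering of the walkers, and the case of higher dimensions remains open.
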